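\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amsthm,geometry,enumitem,dsfont}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ES}{\E_{\scriptscriptstyle S}}
\newcommand{\PS}{\Prob_{\scriptscriptstyle S}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\OP}{O_{\mathbb P}}
\newcommand{\oP}{o_{\mathbb P}}
\newcommand{\dconv}{\stackrel{\mathrm d}{\rightarrow}}
\newcommand{\Pconv}{\stackrel{\mathbb P}{\rightarrow}}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\ind}[1]{\mathds 1_{\{#1\}}}
\newcommand{\DGa}{\Delta^{\alpha}_{(i)}/G/1}

\title{Let the clocks ring again:\\ A short proof of the scaling limit of the $\DGa$ queue}
\author{Claude}
\date{Autonomous unpublished manuscript}

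\begin{document}
\maketitle

\begin{abstract}
In the $\DGa$ queue each of $n$ customers visits a single server once, and a customer with service requirement $S$ arrives at a rate proportional to $S^\alpha$. Bet, van der Hofstad and van Leeuwaarden proved that, in heavy traffic, the rescaled embedded queue length converges to a reflected Brownian motion with parabolic drift. We give a short proof under the same assumptions, namely $\alpha\in[0,1]$ and $\E[S^{2+\alpha}]<\infty$. If the arrival clocks keep ringing, the incoming work is a compound Poisson process minus the work attached to repeated rings. The first part gives the Brownian motion, and Chebyshev's inequality shows that the second gives the parabola. A pathwise identity then converts workload into queue length. The proof uses no martingales and no estimates on the size-biased order of the customers.
\end{abstract}

\section{Introduction}\label{sec:intro}

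This paper concerns the $\DGa$ queue of Bet, van der Hofstad and van Leeuwaarden \cite{BHL}. A single server attends to $n$ customers, first come first served. Each customer arrives when an exponential clock rings, and the rate of the clock is proportional to the $\alpha$-th power of the customer's service requirement. The main theorem of \cite{BHL} states that in heavy traffic the queue length, observed over order $n^{2/3}$ services and divided by $n^{1/3}$, converges to a reflected Brownian motion with parabolic drift. For $\alpha=0$ this is a result of \cite{BHL0}. For $\alpha=1$ the queue explores a critical rank-1 random graph, as in \cite{Aldous,BhHL}.

The proof in \cite{BHL} follows the queue one service at a time. The customers enter service in size-biased order, and the law of each increment depends on who has been served and who is waiting. The conditions of a martingale central limit theorem are therefore checked twice, first for a dominating process and then for the queue, with the help of eleven lemmas. We know of no other proof for the whole range of $\alpha$. For $\alpha=0$, Bet \cite{Bet} found a simpler one, which combines limit theorems for an empirical process and a renewal process. It relies on the independence of arrival times and service times, which fails for $\alpha>0$.

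We work with the total work that has arrived by a given time. This is a sum of independent terms, one per customer, and it involves neither the order of service nor the state of the queue. One lemma gives its scaling limit, and also that of the number of arrivals. The workload is the reflection of the net input. Finally, the customers who are waiting when a service starts are those who arrived while its recipient waited. With time normalized so that the arrival rate is one, queue length and workload therefore agree to leading order.

These ingredients have a history. Weighted sums over exponential clocks were used for critical random graphs by Aldous \cite{Aldous} and by Aldous and Limic \cite{AL}. Clancy \cite[Appendix A]{Clancy} uses such clocks, together with queueing limit theorems, to study the fluctuations of size-biased partial sums with two weight sequences. We claim no novelty for the statement of our Lemma \ref{lem:input}, which is a result of this kind. Closest to its proof is the work of Broutin, Duquesne and Wang \cite{BDW1,BDW2}. For $\alpha=1$ they embed a last-in-first-out version of the queue in a Markovian queue in which customers may reappear, and we take from them the decomposition of the input into a compound Poisson process and a process of repeats. A related thinning of repeated labels appears in Norros and Reittu \cite{NR}. The link between queue length and waiting time underlies the distributional form of Little's law \cite{HN} and Reiman's snapshot principle \cite{Reiman}. For $\alpha=0$, Bet \cite{Bet} derives a sample-path Little's law from the queue-length limit, whereas we argue in the opposite direction. Our contribution is to show that these ideas together give a complete proof of the theorem of \cite{BHL} in about two pages, from textbook results only.

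Section \ref{sec:model} defines the queue and states the results. Section \ref{sec:overview} outlines the argument and lists the facts that we quote. The proofs are in Section \ref{sec:proof}, and Section \ref{sec:conclusion} comments on other values of $\alpha$.

\section{Model description}\label{sec:model}

Let $S,S_1,S_2,\ldots$ be i.i.d.\ positive service requirements, and let $E_1,E_2,\ldots$ be i.i.d.\ exponential variables of mean one, independent of them. Fix $\beta\in\mathbb R$. In the $n$-th system, customer $j\in[n]:=\{1,\ldots,n\}$ has arrival time and service time
\begin{equation}\label{eq:times}
T_j=\frac{E_j}{\lambda_nS_j^{\alpha}},\qquad \tilde S_j=\frac{(1+\beta n^{-1/3})S_j}{n}.
\end{equation}
The parameter $\lambda_n>0$ may be random, for instance a function of $S_1,\ldots,S_n$. The heavy-traffic condition is
\begin{equation}\label{eq:crit}
\rho_n:=\lambda_n\E[S^{1+\alpha}](1+\beta n^{-1/3})=1+\beta n^{-1/3}+\oP(n^{-1/3}).
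\end{equation}
In particular $\lambda_n\Pconv\lambda:=1/\E[S^{1+\alpha}]$.

Let $a_1<\cdots<a_n$ be the ordered arrival times, let $c(k)$ be the customer who arrives at time $a_k$, and let
\begin{equation}
\mathcal A_n(u)=\sum_{j\in[n]}\ind{T_j\le u}
\end{equation}
count the arrivals up to time $u$. The queue has a head start: the first service begins when $q_n<n$ customers are waiting behind $c(1)$. The $k$-th service thus begins at time $b_k$, where
\begin{equation}\label{eq:b}
b_1=a_{q_n+1},\qquad b_{k+1}=\max\{b_k+\tilde S_{c(k)},\,a_{k+1}\}.
\end{equation}
During that service $A_n(k)=\mathcal A_n(b_k+\tilde S_{c(k)})-\mathcal A_n(b_k)$ customers arrive. We set $A_n(k)=0$ for $k>n$. The \emph{embedded queue} is defined by
\begin{equation}\label{eq:Q}
Q_n(0)=q_n,\qquad Q_n(k)=(Q_n(k-1)+A_n(k)-1)^+.
\end{equation}

\begin{remark}[The recursive description]
In \cite[(2.4)--(2.6), (2.10)]{BHL} the same process is generated service by service. The clocks of the absent customers are restarted at each service. If the system is empty, the next customer is drawn from the absent ones with probability proportional to $S_j^\alpha$. The two descriptions agree because exponential clocks are memoryless. As in \cite[Lemma 3]{BHL}, all customers, the initial ones included, are served in $\alpha$-size-biased order. Remark \ref{rem:extra} covers initial customers from outside the pool.
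\end{remark}

\subsection{The scaling limit of the embedded queue}

Let $(\mathcal D,J_1)$ be the space of c\`adl\`ag functions on $[0,\infty)$ with the Skorokhod topology, and let
\begin{equation}
\phi(f)(t)=f(t)-\min\Big\{0,\inf_{s\le t}f(s)\Big\}
\end{equation}
be the reflection map. Put $\mathbf Q_n(t)=n^{-1/3}Q_n(\lfloor tn^{2/3}\rfloor)$. We write $\PS$ and $\ES$ for probability and expectation given $(S_j)_{j\ge1}$. The first assertion below is \cite[Theorem 1]{BHL}.

\begin{theorem}[Scaling limit of the queue]\label{th:main}
Let $\alpha\in[0,1]$ and $\E[S^{2+\alpha}]<\infty$. Suppose that \eqref{eq:crit} holds and that $n^{-1/3}q_n\to q\in[0,\infty)$. Then
\begin{equation}\label{eq:main}
\mathbf Q_n\dconv\phi(W)\quad\text{in }(\mathcal D,J_1),\qquad W(t)=q+\beta t-\frac{\gamma}{2}t^2+\sigma B(t),
\end{equation}
where $B$ is a standard Brownian motion and
\begin{equation}
\gamma=\lambda\frac{\E[S^{1+2\alpha}]}{\E[S^\alpha]},\qquad \sigma^2=\lambda^2\E[S^\alpha]\E[S^{2+\alpha}].
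\end{equation}
If the error term in \eqref{eq:crit} is almost surely $o(n^{-1/3})$, then \eqref{eq:main} also holds under $\PS$, for almost every $(S_j)_{j\ge1}$.
\end{theorem}

The last hypothesis is automatic when $\lambda_n$ is deterministic. In general it holds along a further subsequence of any subsequence, so the conditional law of $\mathbf Q_n$ always converges in probability. We also recover the limit of the first busy period, \cite[Theorem 2]{BHL}.

\begin{theorem}[The first busy period]\label{th:busy}
In the setting of Theorem \ref{th:main}, let $q>0$ and $H_n=\min\{k:Q_n(k)=0\}$. Then $n^{-2/3}H_n\dconv\tau:=\inf\{t:W(t)=0\}$.
\end{theorem}

\section{Overview of the proof of the scaling limit}\label{sec:overview}

There are two lemmas. Lemma \ref{lem:path} is deterministic, and expresses $Q_n$ through the arrival count and the incoming work. Lemma \ref{lem:input} gives the scaling limit of both of these processes, and makes no reference to the queue. Theorem \ref{th:main} follows by inserting the second lemma into the first.

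\subsection{Preliminaries}\label{sec:prelim}

Besides the strong law of large numbers and the basic theory of weak convergence, we use three standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:MZ} \emph{The Marcinkiewicz--Zygmund strong law} \cite[Theorem 2.5.8]{Durrett}. If the $\xi_j$ are i.i.d.\ with mean zero and $\E[|\xi_1|^{3/2}]<\infty$, then $n^{-2/3}\sum_{j\in[n]}\xi_j\to0$ almost surely.
\item\label{F:Levy} \emph{Donsker's theorem for L\'evy processes} \cite[Corollary VII.3.6]{JS}. If the $L_n$ are L\'evy processes and $L_n(1)\dconv\kappa B(1)$ for a constant $\kappa$, then $L_n\dconv\kappa B$ in $(\mathcal D,J_1)$.
\item\label{F:mod} \emph{Continuous limits} \cite[Proposition VI.3.26]{JS}. Suppose that $Z_n$ converges in distribution in $(\mathcal D,J_1)$ to a continuous process, and let $K>0$. Then $\sup_{t\le K}|Z_n(t)|=\OP(1)$, and for any random $\delta_n\Pconv0$,
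\[
\sup\{|Z_n(s)-Z_n(t)|:\ s,t\le K,\ |s-t|\le\delta_n\}\Pconv0.
\]
By enlarging $\delta_n$, the same holds with the left limit $Z_n(s-)$ in place of $Z_n(s)$.
\end{enumerate}
The map $\phi$ is $2$-Lipschitz for the supremum norm on each interval $[0,K]$. It is therefore $J_1$-continuous at every continuous function.

We next choose a convenient unit of time. Put
\begin{equation}
r=\frac{S^\alpha}{\E[S^\alpha]},\qquad v=\lambda\E[S^\alpha]\,S,
\end{equation}
and define $r_j$ and $v_j$ from $S_j$ in the same way. Since $2\alpha\le1+2\alpha\le2+\alpha$, the following moments are finite:
\begin{equation}\label{eq:moments}
\E[r]=\E[rv]=1,\qquad \E[rv^2]=\sigma^2,\qquad \E[r^2v]=\gamma,\qquad \E[r^2]<\infty.
\end{equation}
Multiplying all arrival times and service times by one positive number, random or not, leaves $Q_n$ unchanged. We multiply them by $n\lambda_n\E[S^\alpha]$ and keep the notation. From now on, therefore,
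\begin{equation}\label{eq:newtimes}
T_j=nE_j/r_j,\qquad \tilde S_j=\rho_nv_j,
\end{equation}
and $\lambda_n$ enters only through $\rho_n$. Define the input and the net input by
\begin{equation}\label{eq:X}
Y_n(u)=\sum_{j\in[n]}v_j\ind{T_j\le u},\qquad X_n(u)=b_1+\rho_nY_n(u)-u.
\end{equation}
Then $\phi(X_n)$ is the workload, with the initial delay $b_1$ counted as work.

\begin{lemma}[Queue length and waiting time]\label{lem:path}
For every $k\in[n]$,
\begin{equation}\label{eq:path}
Q_n(k-1)=\mathcal A_n(b_k)-\mathcal A_n(a_k),\qquad b_k-a_k=\phi(X_n)(a_k-).
\end{equation}
\end{lemma}

\begin{proof}
Note that $\mathcal A_n(a_k)=k$. Both identities hold for $k=1$. Assume them for some $k<n$, and put $d=b_k+\tilde S_{c(k)}$, so that $b_{k+1}=\max\{d,a_{k+1}\}$. By \eqref{eq:Q},
\[
Q_n(k)=\big(\mathcal A_n(d)-\mathcal A_n(a_{k+1})\big)^+=\mathcal A_n(b_{k+1})-\mathcal A_n(a_{k+1}).
\]
At time $a_k$ the function $\phi(X_n)$ jumps from $b_k-a_k$ to $d-a_k$. Until time $a_{k+1}$ it then decreases at unit speed, stopping if it reaches zero. Hence $\phi(X_n)(a_{k+1}-)=(d-a_{k+1})^+=b_{k+1}-a_{k+1}$.
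\end{proof}

\section{Proving the scaling limit}\label{sec:proof}

\subsection{Convergence of the input}

We will apply the next lemma with $x=v$ and with $x=1$. All sums run over $j\in[n]$.

\begin{lemma}[Weighted arrivals]\label{lem:input}
Let $x\ge0$ be a function of $S$ such that $\E[rx]=1$ and $\E[rx^2]+\E[r^2x]<\infty$, and let $x_j$ be the same function of $S_j$. For almost every $(S_j)_{j\ge1}$, under $\PS$,
\begin{equation}\label{eq:input}
n^{-1/3}\Big(\sum_jx_j\ind{T_j\le tn^{2/3}}-tn^{2/3}\Big)\dconv\sqrt{\E[rx^2]}\,B(t)-\frac{\E[r^2x]}{2}t^2\quad\text{in }(\mathcal D,J_1).
\end{equation}
By bounded convergence, \eqref{eq:input} then also holds under $\Prob$.
\end{lemma}

\begin{proof}
Write $\varepsilon=n^{-1/3}$. Almost surely,
\begin{gather}
\frac1n\sum_jr_jx_j^2\to\E[rx^2],\qquad \frac1n\sum_jr_j^2x_j\to\E[r^2x],\qquad n^{-2/3}\sum_j(r_jx_j-1)\to0,\label{eq:lln}\\
\eta_n:=\frac1n\sum_j(r_jx_j^2+r_j^2x_j)\min\{1,\varepsilon(r_j+x_j)\}\to0.\label{eq:eta}
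\end{gather}
The first two limits are the strong law. The third is \ref{F:MZ}, because $\E[(rx)^{3/2}]^2\le\E[rx^2]\E[r^2x]$ by the Cauchy--Schwarz inequality. For \eqref{eq:eta}, bound $\varepsilon$ by $1/m$ for a fixed integer $m$, apply the strong law, and let $m\to\infty$ using dominated convergence. Fix a sequence $(S_j)_{j\ge1}$ for which \eqref{eq:lln} and \eqref{eq:eta} hold.

Now let the clocks ring again. That is, realize the $E_j$ as the first points of independent unit-rate Poisson processes $\Pi_j$, and put $P_j(t)=\Pi_j(\varepsilon r_jt)$. By \eqref{eq:newtimes},
\[
\ind{T_j\le tn^{2/3}}=\ind{P_j(t)\ge1}=P_j(t)-(P_j(t)-1)^+.
\]
The left-hand side of \eqref{eq:input} therefore equals $L_n(t)-R_n(t)$, where
\begin{equation}\label{eq:split}
L_n(t)=\varepsilon\sum_jx_jP_j(t)-\frac t\varepsilon,\qquad R_n(t)=\varepsilon\sum_jx_j(P_j(t)-1)^+.
\end{equation}
For both terms we use the Taylor bound
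\begin{equation}\label{eq:taylor}
|\e^z-1-z-z^2/2|\le|z|^2\min\{1,|z|\},\qquad\operatorname{Re}z\le0.
\end{equation}
The constants in $O(\eta_n)$ below depend only on $\theta$ or on $t$.

\smallskip\noindent\emph{All rings give the Brownian motion.}
The process $L_n$ is a L\'evy process. For $\theta\in\mathbb R$ we have $\ES[\e^{\ii\theta L_n(1)}]=\e^{\psi_n(\theta)}$, where, by \eqref{eq:taylor} and $\varepsilon^3=1/n$,
\begin{align*}
\psi_n(\theta)&=\sum_j\varepsilon r_j(\e^{\ii\theta\varepsilon x_j}-1)-\frac{\ii\theta}{\varepsilon}\\
&=\ii\theta n^{-2/3}\sum_j(r_jx_j-1)-\frac{\theta^2}{2n}\sum_jr_jx_j^2+O(\eta_n)\ \to\ -\frac{\theta^2}2\E[rx^2].
\end{align*}
By \ref{F:Levy}, $L_n\dconv\sqrt{\E[rx^2]}\,B$.

\smallskip\noindent\emph{Repeated rings give the parabola.}
Let $P$ be a Poisson variable with mean $y$. Then $(P-1)^+$ has mean $\e^{-y}-1+y$. Its variance is at most $\Var(P)=y$, because it is a $1$-Lipschitz function of $P$. Its variance is also at most $\E[P(P-1)]=y^2$. Taking $y=\varepsilon r_jt$, and using \eqref{eq:taylor} and independence, we get
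\begin{align*}
\ES[R_n(t)]&=\frac{t^2}{2n}\sum_jr_j^2x_j+O(\eta_n),\\
\Var_{\scriptscriptstyle S}(R_n(t))&\le\frac tn\sum_jr_jx_j^2\min\{1,\varepsilon r_jt\}=O(\eta_n).
\end{align*}
By Chebyshev's inequality, $R_n(t)\to\E[r^2x]t^2/2$ in probability for each $t$. Since $R_n$ is nondecreasing and the limit is continuous, the convergence is uniform on compact intervals, in probability. Slutsky's theorem now gives \eqref{eq:input}.
\end{proof}

\subsection{Convergence of the embedded queue}

\begin{proof}[Proof of Theorem \ref{th:main}]
Put
\[
\mathbf A_n(t)=n^{-1/3}\big(\mathcal A_n(tn^{2/3})-tn^{2/3}\big),\qquad \mathbf Y_n(t)=n^{-1/3}\big(Y_n(tn^{2/3})-tn^{2/3}\big).
\]
By \eqref{eq:moments}, Lemma \ref{lem:input} applies with $x=1$ and with $x=v$. Thus $\mathbf A_n$ converges in distribution to a continuous process, and $\mathbf Y_n$ converges in distribution to $t\mapsto\sigma B(t)-\gamma t^2/2$. Fix $K>0$.

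\smallskip\noindent\emph{Step 1: arrival times.}
Since $\mathcal A_n(a_k)=k$,
\begin{equation}\label{eq:inverse}
k-a_k=n^{1/3}\mathbf A_n(n^{-2/3}a_k).
\end{equation}
We have $\mathcal A_n((K+1)n^{2/3})=(K+1)n^{2/3}+\OP(n^{1/3})$. So, with probability tending to one, $a_k\le(K+1)n^{2/3}$ for all $k\le Kn^{2/3}+1$. By \eqref{eq:inverse} and \ref{F:mod},
\begin{equation}\label{eq:ak}
\max_{k\le Kn^{2/3}+1}|a_k-k|=\OP(n^{1/3}).
\end{equation}
In particular $b_1=a_{q_n+1}=\OP(n^{1/3})$. As $\mathbf A_n(0)=0$, \ref{F:mod} gives $\mathbf A_n(n^{-2/3}b_1)\Pconv0$. Then \eqref{eq:inverse} with $k=q_n+1$ shows that $n^{-1/3}b_1\Pconv q$.

\smallskip\noindent\emph{Step 2: workload.}
By \eqref{eq:X}, \eqref{eq:crit}, Step 1 and Slutsky's theorem,
\begin{equation}\label{eq:Xconv}
\mathbf X_n(t):=n^{-1/3}X_n(tn^{2/3})=n^{-1/3}b_1+n^{1/3}(\rho_n-1)t+\rho_n\mathbf Y_n(t)\dconv W(t)
\end{equation}
in $(\mathcal D,J_1)$. Hence $\mathbf V_n:=\phi(\mathbf X_n)\dconv\phi(W)$, and this limit is continuous.

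\smallskip\noindent\emph{Step 3: queue length.}
For $t\le K$, put $k=\lfloor tn^{2/3}\rfloor+1$, $s=n^{-2/3}a_k$ and $s'=n^{-2/3}b_k$. Reflection commutes with the rescaling, so Lemma \ref{lem:path} reads
\begin{equation}\label{eq:snapshot}
\mathbf Q_n(t)=\mathbf V_n(s-)+\mathbf A_n(s')-\mathbf A_n(s),\qquad s'-s=n^{-1/3}\mathbf V_n(s-).
\end{equation}
By \eqref{eq:ak}, $s-t=\OP(n^{-1/3})$ uniformly in $t\le K$. Since the supremum of $\mathbf V_n$ over $[0,K+1]$ is $\OP(1)$, also $s'-s=\OP(n^{-1/3})$ uniformly in $t\le K$. Applying \ref{F:mod} to $\mathbf V_n$ and to $\mathbf A_n$ on $[0,K+1]$, we deduce from \eqref{eq:snapshot} that
\begin{equation}
\sup_{t\le K}|\mathbf Q_n(t)-\mathbf V_n(t)|\Pconv0.
\end{equation}
As $K$ is arbitrary, \eqref{eq:main} follows from Step 2.

The three steps used only the two lemmas and the convergence $n^{1/3}(\rho_n-1)\to\beta$. If the latter is almost sure, they apply verbatim under $\PS$, which proves the last assertion.
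\end{proof}

\begin{remark}[Initial customers from outside the pool]\label{rem:extra}
One may instead start the server at time zero with a full pool and $q_n+1$ additional customers, whose requirements are i.i.d.\ with the $\alpha$-size-biased law of $S$. Their service times are $\rho_n$ times i.i.d.\ variables of mean $\E[rv]=1$. So the $k$-th service ends at time $k+\oP(n^{1/3})$, uniformly in $k\le q_n+1$, and \ref{F:mod} for $\mathbf A_n$ gives $Q_n(k)=q_n+\oP(n^{1/3})$ in this range. The pool is then served according to the recursion in \eqref{eq:b}, from a time $b_1\ge a_1$ with $n^{-1/3}b_1\Pconv q$. Lemma \ref{lem:path} holds with $Q_n(q_n+k)$ in place of $Q_n(k-1)$. This shift of the index by $O(n^{1/3})$ does not affect Steps 2 and 3, so the limit is the same.
\end{remark}

\subsection{Convergence of the first busy period}

\begin{proof}[Proof of Theorem \ref{th:busy}]
We have $n^{-2/3}H_n>t$ if and only if $\inf_{s\le t}\mathbf Q_n(s)>0$. By Theorem \ref{th:main} and the portmanteau theorem,
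\[
\liminf_{n\to\infty}\Prob(n^{-2/3}H_n>t)\ge\Prob(\tau>t).
\]
Conversely, if $X_n(u)<0$, then less than $u-b_1$ work has arrived by time $u$, so the server has idled during $(b_1,u)$. It idles after the $k$-th service only if $Q_n(k)=0$. Hence $H_n\le\mathcal A_n(u)$. Since $n^{-2/3}\mathcal A_n(t'n^{2/3})\Pconv t'$, it follows from \eqref{eq:Xconv} that, for $0<t'<t$,
\[
\liminf_{n\to\infty}\Prob(n^{-2/3}H_n\le t)\ge\Prob\Big(\inf_{s\le t'}W(s)<0\Big)\ge\Prob(\tau<t').
\]
For the last inequality, note that $W$ almost surely takes negative values immediately after the finite stopping time $\tau$, by the strong Markov property of $B$ and the law of the iterated logarithm. Letting $t'\uparrow t$ gives convergence of the distribution functions at every continuity point of the limit.
\end{proof}

\section{Conclusions and discussion}\label{sec:conclusion}

The decomposition \eqref{eq:split} explains both constants in the limit. A clock rings at a rate proportional to $r$, which gives the variance $\sigma^2=\E[rv^2]$. It rings twice with probability roughly proportional to $r^2$, which gives the curvature $\gamma=\E[r^2v]$. The depletion of the pool is exactly the work attached to the repeated rings.

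We used the assumptions $\alpha\in[0,1]$ and $\E[S^{2+\alpha}]<\infty$ only to obtain \eqref{eq:moments}. Both theorems therefore hold, with the same proofs, for every real $\alpha$ such that
\begin{equation}
\E[S^{2\alpha}]+\E[S^{1+2\alpha}]+\E[S^{2+\alpha}]<\infty.
\end{equation}
For $\alpha\ge0$ this is equivalent to the condition put forward in \cite[Section 5]{BHL}. For $\alpha<0$ it asks in addition that $\E[S^{2\alpha}]<\infty$, which we need in order to apply Lemma \ref{lem:input} with $x=1$.

\end{document}
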